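\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[A short determination of the optimal GPY weight]
{A short determination of the optimal weight function in the
Goldston--Pintz--Y\i ld\i r\i m method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farkas, Pintz and R\'ev\'esz on
Soundararajan's extremal problem for the Goldston--Pintz--Y\i ld\i r\i m
weights. The extremal value is
$S(k)=4(k-1)/\alpha^2=4/(k+2ck^{1/3}+O(1))$, where $\alpha$ is the first
positive zero of $J_{k-2}$ and $c=1.8557571\dots$, and the maximizer is
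unique up to a constant factor. One application of the Cauchy--Schwarz
inequality yields the exact value and all maximizers, in the full function
class. This step needs no spectral theory, no integration by parts and no
approximation by smooth functions. The asymptotic formula then follows from
Rolle's theorem. We also give a short proof that an explicit polynomial of
degree less than $k+2k^{1/3}$ has ratio greater than $4/(k+11k^{1/3})$ for
every $k\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Soundararajan's problem and its solution}
The method of Goldston, Pintz and Y\i ld\i r\i m \cite{GPY} looks for primes
in the translates of an admissible $k$-tuple. It uses sieve coefficients
$\mu(d)P(\log(R/d)/\log R)$, where $P$ has a zero of order at least $k$ at the
origin and $P(1)=1$. As Soundararajan \cite{S} explained, the strength of such
weights is measured by
\begin{equation}\label{eq:problem}
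S(k):=\sup_P\
\frac{\int_0^1 \frac{x^{k-2}}{(k-2)!}\bigl(P^{(k-1)}(1-x)\bigr)^2\,dx}
     {\int_0^1 \frac{x^{k-1}}{(k-1)!}\bigl(P^{(k)}(1-x)\bigr)^2\,dx}.
\end{equation}
A single $k$ with $S(k)>4/k$ would give bounded gaps between primes, but he
observed that $S(k)<4/k$ always holds.

In unpublished work of 2005, Conrey was led by the calculus of variations to
the Bessel function $J_{k-2}$; see \cite{FPR,FI}. Farkas, Pintz and R\'ev\'esz
\cite{FPR} solved the problem completely. They expressed $S(k)$ through the
first zero of $J_{k-2}$, found all maximizers, and deduced that
$4/S(k)=k+2ck^{1/3}+O(1)$. Their proof first bounds $S(k)$, and then obtains a
maximizer from the spectral theory of a compact operator. It continues by
proving that eigenfunctions are smooth, deriving and solving a differential
equation, and discarding the singular solutions. They also constructed a nearly
optimal polynomial of degree $k+O(k^{1/3})$, which they analyzed by Stirling's
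formula and Poisson summation.

\subsection{Known arguments and the present one}
With $q(x)=P^{(k-1)}(1-x)$, the problem asks for the best constant in a
weighted inequality of Hardy type. The shortest earlier treatment known to us
is Jacobi's method of completing the square. One takes the expected maximizer
$f$, uses the Riccati equation for $f'/f$, and integrates by parts to write the
difference of the two sides as $\int_0^1x^{k-1}(q'-qf'/f)^2\,dx$. Tao
\cite{Tao} treats \eqref{eq:problem} in this way for smooth
$q$.\footnote{The accounts given here of \cite{Tao}, \cite{Tom} and the upper
bounds in \cite{Poly} are from memory.} D'Arca \cite{DA} uses the same method
for weighted Poincar\'e inequalities, whose radial quadratic case becomes our
inequality after a change of variable; see also \cite{GM}.

That method produces the boundary term $x^{k-1}q^2f'/f$. In the function class
of \cite{FPR} this term needs attention at both endpoints, since $f$ vanishes
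at $1$ and $q$ may be unbounded at $0$. One can work with smooth functions and
pass to the limit, but then the case of equality needs a further argument.

We use $-f'$ as a weight in the Cauchy--Schwarz inequality and change the order
of integration. We never divide by $f$, and there is no boundary term.
Finiteness, the sharp constant, existence and uniqueness all come from the two
displays \eqref{eq:CS} and \eqref{eq:Tonelli}. The device is classical: it is
Schur's test \cite{Schur}, of which \cite{Brevig} gives an exposition. It is
familiar in the theory of Hardy inequalities (cf.\ \cite{Tom}), and Polymath
\cite{Poly} used it for upper bounds in Maynard's multidimensional problem. Our
point is that here it settles the extremal problem in full, and that its
hypothesis can be read off from the power series of $J_{k-2}$.

\subsection{Plan of the paper}
Section \ref{sec:reform} fixes the function class. The extremal problem is
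solved in \S\ref{sec:ineq}. To finish as in \cite{FPR}, it would then suffice
to quote the asymptotic formula for the first Bessel zero. We prove that
formula in \S\ref{sec:zero}, so that no asymptotic theory of Bessel functions
is assumed, and we collect the results in Theorem \ref{t:main}.
Section \ref{sec:poly}, which is independent of Section \ref{sec:solve}, treats
the nearly optimal polynomial.

\section{Reformulation and the function class}\label{sec:reform}

Throughout, $k\ge2$ is an integer, $m:=k-2$ and $n:=k-1$. For
$q(x):=P^{(k-1)}(1-x)$ the quotient in \eqref{eq:problem} equals $F(q)/G(q)$,
where
\[
F(q):=n\int_0^1x^mq(x)^2\,dx,\qquad G(q):=\int_0^1x^nq'(x)^2\,dx .
\]
Following \cite{FPR}, let $\X$ consist of all $q:(0,1]\to\RR$ which are
absolutely continuous on compact subintervals and satisfy $q(1)=0$ and
$G(q)<\infty$. Then $G(q)>0$ for every nonzero $q\in\X$, and the problem is to
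find
\begin{equation}\label{eq:S}
S(k)=\sup_{q\in\X\setminus\{0\}}\frac{F(q)}{G(q)} .
\end{equation}
We do not assume that $F(q)$ is finite.

Since $P(0)=\dots=P^{(k-1)}(0)=0$, the weight is recovered from $q$ by
\begin{equation}\label{eq:P}
P(x)=\frac1{m!}\int_0^x(x-t)^mq(1-t)\,dt .
\end{equation}
We have left the normalization $P(1)=1$ out of \eqref{eq:S}.
Theorem \ref{t:main} will show that this makes no difference.

\section{Solution of the maximization problem}\label{sec:solve}

\subsection{The sharp inequality}\label{sec:ineq}
Let $\alpha$ be the first positive zero of the Bessel function
$J_m(y)=\sum_{j\ge0}(-1)^j(y/2)^{m+2j}/(j!\,(m+j)!)$. Put $b:=\alpha^2/4$ and
\[
f(x):=x^{-m/2}J_m(\alpha\sqrt x)
=\Bigl(\frac\alpha2\Bigr)^m\sum_{j=0}^\infty\frac{(-bx)^j}{j!\,(m+j)!},
\qquad g:=-f' .
\]
The function $f$ is entire, positive on $[0,1)$ and zero at $1$. In particular
$f\in\X$. We have
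\begin{equation}\label{eq:pair}
\int_x^1g(t)\,dt=f(x),\qquad b\int_0^tx^mf(x)\,dx=t^ng(t).
\end{equation}
The first identity holds because $f(1)=0$. In the second, termwise integration
and differentiation show that both sides equal
$(\alpha/2)^m\,b\,t^n\sum_{j\ge0}(-bt)^j/(j!\,(n+j)!)$. The second identity
also shows that $g>0$ on $(0,1]$.

\begin{proposition}\label{p:ineq}
Every $q\in\X$ satisfies
\[
b\int_0^1x^mq(x)^2\,dx\le\int_0^1x^nq'(x)^2\,dx,
\]
with equality if and only if $q$ is a constant multiple of $f$.
\end{proposition}

\begin{proof}
For $0<x<1$, the Cauchy--Schwarz inequality and the first identity in
\eqref{eq:pair} give
\begin{equation}\label{eq:CS}
q(x)^2=\Bigl(\int_x^1q'(t)\,dt\Bigr)^2
\le f(x)\int_x^1\frac{q'(t)^2}{g(t)}\,dt .
\end{equation}
Multiply by $bx^m$ and integrate. The integrand is nonnegative, so we may
change the order of integration, and the second identity gives
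\begin{equation}\label{eq:Tonelli}
b\int_0^1x^mq(x)^2\,dx
\le\int_0^1\frac{q'(t)^2}{g(t)}\Bigl(b\int_0^tx^mf(x)\,dx\Bigr)dt
=\int_0^1t^nq'(t)^2\,dt .
\end{equation}
The last integral is finite. Hence equality holds exactly when \eqref{eq:CS} is
an equality for almost every $x$, that is, when $q'/g$ is a.e.\ constant on
$(x,1)$ for almost every $x$. These intervals are nested and exhaust $(0,1)$,
so the condition says that $q'=Cf'$ a.e.\ with a single constant $C$. As
$q(1)=f(1)=0$, this means $q=Cf$.
\end{proof}

\subsection{The size of the first zero}\label{sec:zero}
The asymptotic formula of this subsection is classical \cite[9.5.14]{AS}, and
Qu and Wong \cite{QW} have sharper bounds than those below. We use Sturm's
comparison argument, a standard tool for Bessel zeros; see for instance
Hethcote \cite{H}.

We need Bessel's equation $y^2J_m''+yJ_m'=(m^2-y^2)J_m$ and the following basic
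properties of the Airy function \cite[\S10.4]{AS}. It satisfies
$\Ai''(s)=s\Ai(s)$, both $\Ai$ and $\Ai'$ tend to $0$ at $+\infty$, and $\Ai$
is positive to the right of its largest zero $-a=-2.3381074\dots$. Put
\[
c:=2^{-1/3}a=1.8557571\dots .
\]

\begin{lemma}\label{l:sturm}
Let $\nu>0$ and $-\infty\le l<r<\infty$. Suppose that $v\in C^2(l,r]$ is
positive on $(l,r)$ and satisfies $v''=\nu^2Vv$ there, that $v(r)=0$, and that
$v(t),v'(t)\to0$ as $t\to l$. Then for some $\xi\in(l,r)$
\[
2\bigl(r-c\nu^{-2/3}\bigr)=V(\xi)+2\xi .
\]
\end{lemma}

\begin{proof}
Let $z(t):=\Ai\bigl((2\nu^2)^{1/3}(r-t)-a\bigr)$. Then $z>0$ on $(l,r)$,
$z(r)=0$, both $z$ and $z'$ are bounded on $(l,r]$, and
$z''=2\nu^2(r-t-c\nu^{-2/3})z$. Thus $W:=v'z-vz'$ tends to $0$ at both ends of
$(l,r)$. By Rolle's theorem its derivative
\[
W'=\nu^2\bigl(V(t)+2t-2(r-c\nu^{-2/3})\bigr)\,vz
\]
vanishes at some $\xi\in(l,r)$, and $v(\xi)z(\xi)>0$.
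\end{proof}

\begin{proposition}\label{p:zero}
Let $m\ge1$ and $\rho:=\sqrt{m^2-1/4}$. Then
\[
\rho+c\rho^{1/3}\le\alpha\le m\exp\bigl(cm^{-2/3}\bigr).
\]
In particular, $\alpha=m+cm^{1/3}+O(m^{-1/3})$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{l:sturm} twice. Each time $V$ is given by Bessel's
equation, and the conditions at $l$ hold because $J_m(y)=O(y)$ and
$J_m'(y)=O(1)$ as $y\to0$.

First take $v(t)=J_m(me^t)$, with $\nu=m$, $l=-\infty$ and $r=\log(\alpha/m)$.
Here $V(t)=1-e^{2t}\le-2t$, so $\log(\alpha/m)\le cm^{-2/3}$.

Next take $v(t)=\sqrt{1+t}\,J_m(\rho(1+t))$, with $\nu=\rho$, $l=-1$ and
$r=\alpha/\rho-1$. Here $V(t)=(1+t)^{-2}-1\ge-2t$, so
$\alpha/\rho-1\ge c\rho^{-2/3}$.

The last assertion follows from $\rho=m+O(1/m)$ and
$\exp(cm^{-2/3})=1+cm^{-2/3}+O(m^{-4/3})$.
\end{proof}

\subsection{The extremal value and the extremal functions}
The two propositions give the main theorem of \cite{FPR}.

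\begin{theorem}[Farkas--Pintz--R\'ev\'esz]\label{t:main}
Let $k\ge2$ and let $\alpha$ be the first positive zero of $J_{k-2}$. Then
\[
S(k)=\frac{4(k-1)}{\alpha^2}=\frac4{k+2ck^{1/3}+O(1)},
\qquad c=1.8557571\dots .
\]
The maximizers in $\X$ are exactly the nonzero constant multiples of
\[
f(x)=x^{-(k-2)/2}J_{k-2}(\alpha\sqrt x),
\]
and exactly one of them corresponds to a weight with $P(1)=1$.
\end{theorem}

\begin{proof}
Proposition \ref{p:ineq} says that $F(q)/G(q)\le n/b=4(k-1)/\alpha^2$ for all
nonzero $q\in\X$, with equality exactly for the multiples of $f$. By
Proposition \ref{p:zero}, as $k\to\infty$,
\[
\frac4{S(k)}=\frac{m^2+2cm^{4/3}+O(m^{2/3})}{m+1}=k+2ck^{1/3}+O(1).
\]
Finally, $f>0$ on $[0,1)$, so \eqref{eq:P} with $q=f$ gives $P(1)>0$. Hence
exactly one multiple of $f$ has $P(1)=1$.
\end{proof}

\begin{remark}
Restricting \eqref{eq:problem} to polynomials does not change the supremum.
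Indeed, the Taylor polynomials of $f$ at $1$ vanish at $1$ and converge to $f$
in $C^1[0,1]$.
\end{remark}

\begin{remark}
In \cite{FPR} the value $S(k)$ is also identified with the largest eigenvalue
of the operator $T$ on $L^2[0,1]$ with the bounded symmetric kernel
$(\min(s,t)/\max(s,t))^{n/2}$. This follows from Theorem \ref{t:main}. The map
$q\mapsto\varphi:=x^{n/2}q'$ is a bijection of $\X$ onto $L^2[0,1]$ with
$G(q)=\|\varphi\|_2^2$, and Fubini's theorem gives
\[
F(q)=\int_0^1\!\!\int_0^1\min(s,t)^nq'(s)q'(t)\,ds\,dt
=\langle T\varphi,\varphi\rangle .
\]
So $S(k)$ is the attained maximum of the Rayleigh quotient of $T$, and is
therefore its largest eigenvalue.
\end{remark}

\section{Nearly optimal polynomials}\label{sec:poly}

With a view to the sieve, the last section of \cite{FPR} constructs a
polynomial $P$ with $x^k\mid P$, $P(1)>0$ and $\deg P=k+O(k^{1/3})$ whose
ratio is $4/(k+O(k^{1/3}))$. We keep their idea of applying a slowly varying
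cutoff to the terms $(k/2)^\ell x^{k+\ell}/(k+\ell)!$. As the cutoff we take an
arch of the sine, the extremal sequence in the discrete Wirtinger inequality
\cite{FTT}. Its three-term recurrence makes an asymptotic evaluation of the
integrals unnecessary. We prove only the properties just listed, and do not
discuss the error terms of the sieve.

\begin{proposition}\label{p:poly}
Let $k\ge2$, $M:=\lceil2k^{1/3}\rceil$ and
\[
P(x):=\sum_{u=1}^{M-1}\sin\frac{\pi u}M\,\Bigl(\frac k2\Bigr)^u
\frac{x^{k-1+u}}{(k-1+u)!}.
\]
Then $x^k\mid P$, $P(1)>0$, $\deg P<k+2k^{1/3}$, and the quotient in
\eqref{eq:problem} exceeds $4/(k+11k^{1/3})$.
\end{proposition}

\begin{proof}
Only the last claim needs proof. Put $\theta:=\pi/M$, and let
$s_u:=\sin u\theta$ for $0\le u\le M$ and $s_u:=0$ for $u>M$. The polynomial
\[
Q(y):=P^{(k-1)}(y)=\sum_{u\ge0}s_u\frac{(ky/2)^u}{u!}
\]
has degree $M-1$ and nonnegative coefficients, and $Q(0)=0$. For all $u\ge0$ we
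have $s_{u+2}+s_u\ge2s_{u+1}\cos\theta$: this is an equality for $u\le M-2$,
and the right side is zero for larger $u$. Comparing coefficients, we get
\begin{equation}\label{eq:diffineq}
Q''(y)\ge k\cos\theta\;Q'(y)-\frac{k^2}4\,Q(y)\qquad(y\ge0).
\end{equation}

Write $L(R):=\int_0^1(1-y)^nR(y)\,dy$. Euler's integral
$L(y^j)=n!\,j!/(k+j)!$ gives $L(jy^{j-1})=(k+j)L(y^j)$ for $j\ge1$. Hence every
nonzero polynomial $R$ with nonnegative coefficients and $R(0)=0$ satisfies
\begin{equation}\label{eq:L}
kL(R)\le L(R')\le(k+\deg R)\,L(R).
\end{equation}
Let $F$ and $G$ stand for $F(q)$ and $G(q)$ with $q(x)=Q(1-x)$. Then
$G=L(Q'^2)$, and integration by parts gives $F=2L(QQ')$. Applying \eqref{eq:L}
to $R=Q^2$ and to $R=QQ'$, we find
\[
L(Q^2)\le\frac Fk,\qquad G+L(QQ'')\le(k+2M-3)\,\frac F2 .
\]
Now multiply \eqref{eq:diffineq} by $Q\ge0$ and apply $L$. By the first of the
two bounds, $L(QQ'')\ge\frac12kF\cos\theta-\frac14kF$. Inserting this into the
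second bound yields
\[
\frac{4G}F\le k+4M-6+2k(1-\cos\theta)\le k+4M-6+\frac{\pi^2k}{M^2}.
\]
Since $4M-6<8k^{1/3}$ and $\pi^2k/M^2\le\pi^2k^{1/3}/4<3k^{1/3}$, the right
side is less than $k+11k^{1/3}$.
\end{proof}

\end{document}
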